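\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\bar{\mathbb B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hD}{\widehat{\partial\Sigma}}
\newcommand{\W}{\mathcal W}

\begin{document}
\title[Alexandrov--Fenchel inequalities in the ball]{A first order flow and the Alexandrov--Fenchel inequalities for convex capillary hypersurfaces in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the complete family of Alexandrov--Fenchel inequalities, with the equality cases, for all convex capillary hypersurfaces in the unit ball with contact angle $\theta\in(0,\frac\pi2]$. The proof uses a globally constrained flow of first order, whose monotonicity comes from the mixed volumes of two auxiliary convex bodies. For obtuse angles the same proof works when the principal curvatures are less than $1/|\cos\theta|$. Without this bound, we show that the inequalities remain true for surfaces in the $3$-ball and fail, for a cylinder, in every higher dimension.
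\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares the quermassintegrals of convex capillary hypersurfaces in the closed unit ball $\B^{n+1}$, $n\ge2$. We begin with the notation. Throughout, $\Sigma\subset\B^{n+1}$ is a smooth, compact, connected, embedded hypersurface with $\Sigma\cap\Sp^n=\partial\Sigma\ne\emptyset$. Its topology is not prescribed. Let $x$ be the position vector and $\nu$ a unit normal. Given $\theta\in(0,\pi)$, we call $\Sigma$ \emph{$\theta$-capillary} if
\[
\la x,\nu\ra=-\cos\theta\quad\text{on }\partial\Sigma .
\]
The models, for $e\in\Sp^n$ and $0<r<\infty$, are the spherical caps and the flat balls
\[
C_{\theta,r}(e)=\big\{x\in\B^{n+1}:|x-\sqrt{r^2+2r\cos\theta+1}\,e|=r\big\},\quad
C_{\theta,\infty}(e)=\{x\in\B^{n+1}:\la x,e\ra=\cos\theta\}.
\]

Let $\kappa_1,\dots,\kappa_n$ be the principal curvatures and $H_k$ their normalized elementary symmetric functions, with $H_0=1$. The hypersurface is \emph{convex} if all $\kappa_i\ge0$, and \emph{strictly convex} if all $\kappa_i>0$. We write $\hS$ for the closed part of the ball cut off by $\Sigma$ out of which $\nu$ points, and $\hD=\hS\cap\Sp^n$. With the conformal Killing field $X_e=\la x,e\ra x-\frac12(1+|x|^2)e$ one has the Minkowski formulas \cite{WX19,WengXia}
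\begin{equation}\label{mink}
\int_\Sigma H_{k-1}\la x+\cos\theta\,\nu,e\ra\,dA=\int_\Sigma H_k\la X_e,\nu\ra\,dA,\qquad 1\le k\le n .
\end{equation}

Scheuer, Wang and Xia \cite{SWX} (for $\theta=\frac\pi2$) and Weng and Xia \cite{WengXia} defined quermassintegrals $W_{k,\theta}(\hS)$, which we recall in \S\ref{sec:2}. The function $f_k(r)=W_{k,\theta}(\widehat{C_{\theta,r}})$ is strictly increasing on $(0,\infty]$, and the Alexandrov--Fenchel problem asks whether
\begin{equation}\label{AF}
W_{k,\theta}(\hS)\ge (f_k\circ f_\ell^{-1})\big(W_{\ell,\theta}(\hS)\big),\qquad 0\le \ell<k\le n .
\end{equation}
The main earlier results are the following.

\begin{thmA}
Let $\theta\in(0,\frac\pi2]$ and let $\Sigma$ be a convex $\theta$-capillary disk. Then \eqref{AF} holds in each of these cases:
\begin{enumerate}[$(i)$]
\item $k=n$ \textup{(Scheuer--Wang--Xia \cite{SWX}, Weng--Xia \cite{WengXia})};
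\item $\ell=0$ \textup{(Hu--Wei--Yang--Zhou \cite{HWYZ})};
\item $\Sigma$ is $\theta$-horocap-convex, that is, for some $e\in\Sp^n$ we have $\la x,e\ra\ge\cos\theta$ and $(\la x,e\ra-\cos\theta)\kappa_i\ge1+\la\nu,e\ra$ \textup{(Pan--Scheuer \cite{PS})}.
\end{enumerate}
\end{thmA}

Further inequalities for $\theta=\frac\pi2$ are in \cite{PY}. Theorem A is proved with locally constrained parabolic flows. For the remaining pairs $(\ell,k)$ and merely convex $\Sigma$, the natural parabolic flows lack either an upper curvature bound \cite[\S5.4]{HWYZ} or a proof that convexity is preserved \cite{PS}. The corresponding problem is solved for capillary hypersurfaces in a half-space \cite{HWYZ2,MWWX}. For closed convex hypersurfaces it was recently solved in the sphere by Luo, Wei and Zhou \cite{LWZ}, using a curvature flow, and in hyperbolic space by Wei and Zhang \cite{WZ}, using a variational argument.

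We take the mean curvature type flow studied in \cite{HWYZ} and replace the curvature in its speed by a function of time. For a fixed $k\in\{1,\dots,n\}$, consider $\theta$-capillary hypersurfaces $\Sigma_t$ moving by
\begin{equation}\label{flow}
(\partial_tx)^\perp=\big(\la x+\cos\theta\,\nu,e\ra-\lambda(t)\la X_e,\nu\ra\big)\nu,\qquad
\lambda(t)=\frac{\int_{\Sigma_t}H_k\la x+\cos\theta\,\nu,e\ra\,dA}{\int_{\Sigma_t}H_{k-1}\la x+\cos\theta\,\nu,e\ra\,dA}.
\end{equation}
This equation is of first order and reduces to ordinary differential equations. We study it under the condition
\begin{equation}\label{cond}
\kappa_i\ge0,\qquad 1+\kappa_i\cos\theta>0,\qquad i=1,\dots,n .
\end{equation}
\emph{For $\theta\in(0,\frac\pi2]$, condition \eqref{cond} is just convexity.}

\begin{thm}\label{thm:flow}
Let $\theta\in(0,\pi)$ and $1\le k\le n$. Let $\Sigma$ be a $\theta$-capillary hypersurface which satisfies \eqref{cond} and is not a flat ball. Then for some $e\in\Sp^n$ the flow \eqref{flow} has a smooth solution $\Sigma_t$, $0\le t<\infty$, with $\Sigma_0=\Sigma$. It is embedded, satisfies \eqref{cond}, is strictly convex for $t>0$, and converges exponentially in $C^2$ to a spherical cap $C_{\theta,r_\infty}(e)$. Along the flow $W_{k,\theta}$ is constant and $W_{\ell,\theta}$ is non-decreasing for all $\ell<k$.
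\end{thm}

Our main result follows from this.

\begin{thm}\label{thm:AF}
Let $\Sigma\subset\B^{n+1}$, $n\ge2$, be a convex $\theta$-capillary hypersurface with $\theta\in(0,\frac\pi2]$. Then \eqref{AF} holds for all $0\le\ell<k\le n$, with equality if and only if $\Sigma$ is a spherical cap or a flat ball. The same is true for $\theta\in(\frac\pi2,\pi)$ if $0\le\kappa_i<1/|\cos\theta|$ for all $i$.
\end{thm}

The monotonicity in Theorem \ref{thm:flow} does not come from Newton's inequalities. Instead we show that the integrals in \eqref{mink} are mixed volumes of two convex bodies in $\R^{n+1}$, and we apply the classical Alexandrov--Fenchel inequality. Mixed volume representations of weighted curvature integrals of closed hypersurfaces in space forms were found by Xu \cite{Xu} and by Bi and Hu \cite{BH}. Proposition \ref{prop:mixed} is a capillary counterpart of these.

For obtuse angles and general convex $\Sigma$, the number $W_{\ell,\theta}(\hS)$ may exceed $f_\ell(\infty)$. We therefore restate \eqref{AF} as
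\begin{equation}\label{AF2}
W_{\ell,\theta}(\hS)\ge f_\ell(r)\ \Longrightarrow\ W_{k,\theta}(\hS)\ge f_k(r)\qquad\text{for every }r\in(0,\infty].
\end{equation}
This is equivalent to \eqref{AF} whenever the right side of \eqref{AF} is defined.

\begin{thm}\label{thm:obtuse}
Let $\theta\in(\frac\pi2,\pi)$.
\begin{enumerate}[$(i)$]
\item If $n=2$, every convex $\theta$-capillary surface satisfies \eqref{AF2} for all $0\le\ell<k\le2$.
\item If $n\ge3$, the convex $\theta$-capillary cylinder $\Sigma=\{x\in\B^{n+1}:x_1^2+x_2^2=\cos^2\theta\}$ satisfies $W_{2,\theta}(\hS)>f_2(\infty)$ and $W_{3,\theta}(\hS)<f_3(\infty)$.
\end{enumerate}
\end{thm}

Thus the full family \eqref{AF2} holds for all convex $\theta$-capillary hypersurfaces \emph{if and only if $\theta\le\frac\pi2$ or $n=2$}. The cylinder has $0\le\kappa_i\le1/|\cos\theta|$, so the strict curvature bound in Theorem \ref{thm:AF} cannot be relaxed to a weak one. However, the cylinder is not a disk, and we do not decide the case of general convex disks with $n\ge3$ and $\theta>\frac\pi2$.

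In \S\ref{sec:2} we recall the quermassintegrals and choose the vector $e$. The mixed volume representation is proved in \S\ref{sec:3}, and the evolution equations are derived in \S\ref{sec:4}. Theorems \ref{thm:flow} and \ref{thm:AF} are proved in \S\ref{sec:5}, and Theorem \ref{thm:obtuse} in \S\ref{sec:6}.

\section{Convex hypersurfaces with capillary boundary}\label{sec:2}

From now on $c=\cos\theta$, $s=\sin\theta$ and $W_k=W_{k,\theta}$. The Weingarten map is denoted by $\W$.

\subsection{The boundary}
Let $\mu$ be the outward conormal of $\partial\Sigma$ in $\Sigma$, so that $x=s\mu-c\nu$ on $\partial\Sigma$. We use the following standard facts \cite[\S2.2]{WengXia}. The vector $\mu$ is a principal direction. If $\hat\kappa_\alpha$, $1\le\alpha\le n-1$, are the principal curvatures of $\partial\Sigma$ in $\Sp^n$, then the other principal curvatures of $\Sigma$ are $s\hat\kappa_\alpha-c$, and those of $\partial\Sigma$ in $\Sigma$ are $c\hat\kappa_\alpha+s$.

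If $\Sigma$ is convex, then $\hS$ is a convex body. Indeed, for $\rho<1$ the components of $\hS\cap\{|x|\le\rho\}$ are closed and locally convex, hence convex by the Tietze--Nakajima theorem, and we let $\rho\to1$.

\subsection{Quermassintegrals}
Let $\hat H_j$ be the normalized mean curvatures of $\partial\Sigma$ in $\Sp^n$, and put
\[
W^{\Sp}_0=|\hD|,\qquad W^{\Sp}_1=\frac{|\partial\Sigma|}n,\qquad W^{\Sp}_{j+1}=\frac1n\int_{\partial\Sigma}\hat H_j+\frac{j}{n-j+1}W^{\Sp}_{j-1}.
\]
Following \cite{WengXia}, set $W_0=|\hS|$, $(n+1)W_1=|\Sigma|-c|\hD|$, and for $1\le k\le n-1$
\begin{equation}\label{defW}
(n+1)W_{k+1}=\int_\Sigma H_k-cs^kW^{\Sp}_k-\sum_{j=0}^{k-1}\frac{(-1)^{k+j}}{n-j}\binom kj\big[(n-k)c^2+k-j\big]c^{k-1-j}s^jW^{\Sp}_j .
\end{equation}
For a family of $\theta$-capillary hypersurfaces with normal speed $f$, we have \cite[Theorem 1.2 and \S2.4]{WengXia}
\begin{equation}\label{var}
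\frac d{dt}W_k=\frac{n+1-k}{n+1}\int_{\Sigma_t}H_kf\,dA,\qquad 0\le k\le n .
\end{equation}
The proofs of \eqref{mink} and \eqref{var} in \cite{WengXia} consist of an integration by parts and algebraic identities in $c$ and $s$. They use neither convexity nor the sign of $c$, so both formulas hold for all $\theta\in(0,\pi)$.

Let $\rho(r)=\sqrt{(r+c)^2+s^2}$. As $r$ varies, the caps $C_{\theta,r}(e)$ move with normal speed $1+\rho'(r)\la\nu,e\ra$, which is positive because $|\rho'|<1$. Hence $f_k'>0$ on $(0,\infty)$. Moreover $f_k$ is continuous at $r=\infty$ and $f_k(0^+)=0$.

\subsection{Choice of the direction}

\begin{lem}\label{lem:face}
Let $\Sigma$ be convex and $\theta$-capillary. If the tangent hyperplane at an interior point $p$ meets $\hD$, then $\la p,\nu(p)\ra=-c$.
\end{lem}
\begin{proof}
Let $q$ be a point of the intersection. The hyperplane supports $\hS$, and the segment $[p,q)$ lies in the open ball. So this segment lies in $\Sigma$, and $\nu$ is constant along it. Hence $q\in\partial\Sigma$ and $\la p,\nu(p)\ra=\la q,\nu(q)\ra=-c$.
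\end{proof}

For strictly convex $\Sigma$ and $\theta\le\frac\pi2$, a direction as in the next lemma was found in \cite[Proposition 2.16]{WengXia}. To cover the general case we use van Heijenoort's theorem \cite{vH}: a complete, connected, locally convex immersed hypersurface without boundary in $\R^{n+1}$, $n\ge2$, which is strictly convex at one point, is embedded and bounds a convex set.

\begin{lem}\label{lem:e}
Let $\Sigma$ be $\theta$-capillary, satisfy \eqref{cond}, and not be a flat ball. Then $\Sigma$ has a point at which all $\kappa_i>0$, and there is $e\in\Sp^n$ such that
\[
\la x+c\nu,e\ra>0\quad\text{and}\quad\la\nu,e\ra<0\qquad\text{on }\Sigma .
\]
\end{lem}
\begin{proof}
By \eqref{cond}, $y=x+c\nu$ is an immersion with normal $\nu$ and principal curvatures $\kappa_i/(1+c\kappa_i)\ge0$. On $\partial\Sigma$ we have $y=s\mu$, and $\mu$ is also the outward conormal of $y$.

\textbf{Step 1.} Suppose that there is no point at which all $\kappa_i>0$. Then $\hS$ is the convex hull of $\hD$. Otherwise some ball would contain $\hD$ but not $\hS$, and the point of $\hS$ farthest from its center would be an interior point of $\Sigma$ with all $\kappa_i>0$. So every tangent hyperplane of $\Sigma$ meets $\hD$, and Lemma \ref{lem:face} gives $\la y,\nu\ra\equiv0$.

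Hence there is a vector field $\zeta$ on $\Sigma$ with $dy(\zeta)=-y$, and it points inward on $\partial\Sigma$. Differentiating $\la y,\nu\ra=0$ and using the symmetry of the second fundamental form gives $d\nu(\zeta)=0$. Along the forward trajectories of $\zeta$, therefore, $\nu$ is constant and $y\to0$. As $\{y=0\}$ is finite, $\nu$ takes finitely many values. So $\nu$ is constant and $\Sigma$ is a flat ball, a contradiction.

\textbf{Step 2.} Attach to the immersion $y$ the rays $\{\tau\mu(q):\tau\ge s\}$, $q\in\partial\Sigma$. They sweep out a piece of a cone. Along the ray through $\mu(q)$ its normal is $\nu(q)$, and its principal curvatures are $0$ and $s\kappa_\alpha/(\tau(1+c\kappa_\alpha))\ge0$. The result is a complete, $C^1$, piecewise smooth, locally convex hypersurface without boundary. By Step 1 and van Heijenoort's theorem, it bounds a closed convex set $K_0$ with outer normal $\nu$, and $K_0$ contains no line.

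Outside a large ball, $\partial K_0$ consists of radial rays, so there $K_0$ coincides with its recession cone $C$. Thus $C$ has interior points, contains no line, and
\[
C=\bigcap_{q\in\partial\Sigma}\{z:\la z,\nu(q)\ra\le0\}.
\]
These half-spaces support $K_0$, so $K_0\subset C$. Also $0\notin K_0$, for otherwise $K_0=C$, whose boundary is not $C^1$ at the origin.

Let $C^*=\{m:\la m,z\ra\ge0\text{ for all }z\in C\}$. The interiors of $C$ and $C^*$ are nonempty, and they intersect. If not, some $m\neq0$ would be nonnegative on $C$ and nonpositive on $C^*$, giving $m\in C^*$ and $|m|^2\le0$. Choose a unit vector $e$ in both interiors. Then $\la y,e\ra>0$ because $y\in C\setminus\{0\}$. For $p\in\Sigma$, the function $\la\cdot,\nu(p)\ra$ is bounded above on $K_0$. Hence it is nonpositive on $C$ and negative at $e$.
\end{proof}

\section{Mixed volumes}\label{sec:3}

Take $e$ as the last coordinate vector, and write $x=(x',x_e)$ and $\nu=(\nu',\nu_e)$. Put
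\begin{equation}\label{uvw}
u=\la X_e,\nu\ra,\qquad v=x_e+c\nu_e,\qquad w_i=\kappa_ix_e-\nu_e=\kappa_iv-(1+c\kappa_i)\nu_e .
\end{equation}
Let $M$ be a compact connected $n$-manifold with nonempty boundary. We call an immersion $x:M\to\R^{n+1}$ with unit normal $\nu$ \emph{admissible} if $|x|=1$ and $\la x,\nu\ra=-c$ on $\partial M$, and if \eqref{cond}, $v>0$ and $\nu_e<0$ hold on $M$. In this case all $w_i>0$. We associate with $x$ the maps
\begin{equation}\label{YZ}
Y=\Big(x',\frac{1-|x|^2}2\Big),\qquad Z=\big(\nu',-\la x,\nu\ra-c\big).
\end{equation}
The capillary condition says exactly that $Y_{n+1}=Z_{n+1}=0$ on $\partial M$.

\begin{lem}\label{lem:graph}
Let $P=(P',\psi):M\to\R^n\times\R$ be an immersion with $\psi=0$ on $\partial M$. Suppose it has a normal field $N$ such that $N_{n+1}>0$ and $\la dP,dN\ra$ is positive definite. Then $P'$ is a diffeomorphism onto a convex body in $\R^n$, and $P(M)$ is the graph of a concave function which is positive in the interior.
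\end{lem}
\begin{proof}
The map $P'$ gives local coordinates in which $D^2\psi<0$. So $\psi$ has no interior local minimum, and $\psi>0$ in $\operatorname{int}M$. Call a path in $M$ straight if $P'$ maps it to a line segment traversed at constant speed. Along such a path $\psi$ is concave.

Fix $p\in\operatorname{int}M$. The set of endpoints of straight paths in $\operatorname{int}M$ starting at $p$ is open. It is also closed in $\operatorname{int}M$, because on each such path $\psi$ is at least the smaller of its two end values. So it is all of $\operatorname{int}M$, and by compactness every point of $M$ is joined to $p$ by a straight path. Such a path is determined by $p$ and its image under $P'$, so $P'$ is injective. Since $p$ was arbitrary, $P'(M)$ is convex.
\end{proof}

\begin{prop}\label{prop:mixed}
Let $x$ be admissible. Then $x$ embeds $M$ as a $\theta$-capillary disk $\Sigma\subset\B^{n+1}$, and $Z_{n+1}\ge0$. In accordance with \eqref{mink}, define $A_0,\dots,A_{n+1}$ by
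\[
A_j=\int_\Sigma H_ju\,dA,\qquad A_{j+1}=\int_\Sigma H_jv\,dA,\qquad 0\le j\le n .
\]
If $\widehat Y$ and $\widehat Z$ denote the convex hulls of $Y(M)$ and $Z(M)$, then $A_j$ is $n+1$ times the mixed volume $V(\widehat Z[j],\widehat Y[n+1-j])$. In particular $A_0>0$ and
\begin{equation}\label{logconc}
A_j^2\ge A_{j-1}A_{j+1},\qquad 1\le j\le n .
\end{equation}
\end{prop}
\begin{proof}
Let $E_1,\dots,E_n$ be orthonormal principal directions and $\xi_i=dx(E_i)$. Then
\[
dY(E_i)=\big(\xi_i',-\la x,\xi_i\ra\big),\qquad dZ(E_i)=\kappa_i\,dY(E_i).
\]
Set $N=(x_e\nu'-\nu_ex',\,-\nu_e)$. Using $\la\xi_i,\nu\ra=0$ and $|\nu|=1$, a direct computation gives
\begin{equation}\label{N}
\la dY(E_i),N\ra=0,\qquad \la dY(E_i),dN(E_j)\ra=w_i\delta_{ij},\qquad \la Y,N\ra=u,\qquad\la Z,N\ra=v .
\end{equation}
Since $\nu_e<0$, the map $x'$ is a local diffeomorphism. So for each $\tau\ge0$ the map $P_\tau=Y+\tau Z$ is an immersion with the same normal $N$, and
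\[
\la dP_\tau(E_i),dN(E_j)\ra=(1+\tau\kappa_i)w_i\delta_{ij}.
\]
Thus Lemma \ref{lem:graph} applies to every $P_\tau$. Taking $\tau=0$ shows that $M$ is a disk, $x$ is injective, and $|x|<1$ in the interior. Letting $\tau\to\infty$ shows that $Z_{n+1}\ge0$.

The convex hull $\widehat P_\tau$ of $P_\tau(M)$ is the region between $P_\tau(M)$ and $\R^n\times\{0\}$. Its normal cone at $P_\tau(p)$ is generated by $N(p)$ if $p\in\operatorname{int}M$, and by $N(p)$ and $-e$ if $p\in\partial M$. This cone does not depend on $\tau$. So for every vector $\xi$ there is a point $p$ at which $\la P_\tau,\xi\ra$ is maximal for all $\tau\ge0$. Letting $\tau\to\infty$, we see that $\la Z,\xi\ra$ is maximal at $p$ as well. Comparing support functions gives
\[
\widehat P_\tau=\widehat Y+\tau\widehat Z .
\]

The Jacobian of $P_\tau'$ with respect to $dA$ is $|\nu_e|\prod_i(1+\tau\kappa_i)$, and $N_{n+1}=|\nu_e|$. Hence the area element of $P_\tau$ is $|N|\prod_i(1+\tau\kappa_i)\,dA$. Apply the divergence theorem to the position vector on $\widehat P_\tau$. The flat base contributes nothing, so \eqref{N} and \eqref{mink} give
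\[
(n+1)\,|\widehat Y+\tau\widehat Z|=\int_\Sigma(u+\tau v)\prod_{i=1}^n(1+\tau\kappa_i)\,dA=\sum_{j=0}^{n+1}\binom{n+1}jA_j\tau^j .
\]
This identifies the $A_j$, and \eqref{logconc} is the classical Alexandrov--Fenchel inequality \cite[Theorem 7.3.1]{Sch}.
\end{proof}

\section{Evolution equations}\label{sec:4}

Let $\Sigma$ be as in Theorem \ref{thm:flow} and $e$ as in Lemma \ref{lem:e}, so that the inclusion of $M=\Sigma$ is admissible. We treat $x$ and $\nu$ as independent maps $M\to\R^{n+1}$ and solve
\begin{equation}\label{ode}
\left\{\begin{aligned}
\partial_tx&=x_e\nu+ce-\lambda X_e,\\
\partial_t\nu&=-e+\nu_e\nu+\lambda\big(\la x,\nu\ra e-\nu_ex\big),
\end{aligned}\right.
\qquad \lambda=\frac{\int_MH_kv\,dA}{\int_MH_{k-1}v\,dA}.
\end{equation}
Here $\binom njH_j\,dA$ is understood as the coefficient of $\tau^j$ in the $n$-form with local expression $\det(\nu,\partial_1(x+\tau\nu),\dots,\partial_n(x+\tau\nu))$. Thus $\lambda$ is a quotient of two continuous polynomials on the Banach space $C^1(M,\R^{2n+2})$. Both are positive at $t=0$, by Lemma \ref{lem:e}.

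So \eqref{ode} is an ordinary differential equation in this Banach space. It has a unique local solution, which continues as long as its $C^1$ norm stays bounded and the denominator of $\lambda$ stays away from zero. The solution is smooth on $M$, since it is the initial map composed with the flow of a smooth time-dependent vector field on $\R^{2n+2}$.

\begin{lem}\label{lem:evol}
Along \eqref{ode} we have $|\nu|=1$ and $\la dx,\nu\ra=0$, and the capillary condition is preserved. With $Q=(Q',Q_{n+1})=Z-\lambda Y$,
\begin{gather}
\partial_tY=x_eQ,\quad \partial_tZ=\nu_eQ,\quad \partial_tx_e=-Q_{n+1}-\la x',Q'\ra,\quad\partial_t\nu_e=-\la\nu',Q'\ra,\label{evYZ}\\
\partial_tv=(\nu_e-\lambda x_e)v+\tfrac\lambda2\big(s^2+|x+c\nu|^2\big),\label{evv}\\
\partial_t\nu_e=-(1+c\lambda)(1-\nu_e^2)-\lambda Z_{n+1}-\lambda v\nu_e.\label{evnu}
\end{gather}
In particular, as long as $x$ is an immersion, it solves \eqref{flow}.
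\end{lem}
\begin{proof}
From \eqref{ode} we get
\[
\partial_t(|\nu|^2-1)=2\nu_e(|\nu|^2-1),\qquad\text{and then}\qquad \partial_t\la dx,\nu\ra=(\nu_e-\lambda x_e)\la dx,\nu\ra .
\]
So both quantities remain zero. The components of \eqref{ode} are $\partial_tx'=x_eQ'$, $\partial_t\nu'=\nu_eQ'$ and
\[
\partial_tx_e=x_e\nu_e+c-\lambda x_e^2+\tfrac\lambda2(1+|x|^2),\qquad
\partial_t\nu_e=\nu_e^2-1+\lambda\big(\la x,\nu\ra-\nu_ex_e\big).
\]
Substituting these into \eqref{uvw} and \eqref{YZ} gives \eqref{evYZ}--\eqref{evnu}. By \eqref{evYZ}, the pair $(Y_{n+1},Z_{n+1})$ solves a homogeneous linear system at each point of $M$, so it remains zero on $\partial M$. Finally $\la\partial_tx,\nu\ra=v-\lambda u$.
\end{proof}

\begin{lem}\label{lem:curv}
Fix $p\in M$ and a basis $E_i$ of $T_pM$ which is orthonormal and principal at $t=0$. As long as $x$ is an immersion, the $E_i$ remain orthogonal and principal, and
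\begin{equation}\label{evk}
\partial_t\kappa_i=(\lambda-\kappa_i)(\kappa_ix_e-\nu_e),\qquad \partial_t\log|dx(E_i)|=x_e(\kappa_i-\lambda).
\end{equation}
\end{lem}
\begin{proof}
Let $\xi_i=dx(E_i)$ and $\eta_i=d\nu(E_i)$, both of which are orthogonal to $\nu$. Differentiating \eqref{ode} gives
\begin{equation}\label{evxi}
\partial_t\xi_i=S\xi_i+x_e(\eta_i-\lambda\xi_i),\qquad \partial_t\eta_i=S\eta_i+\nu_e(\eta_i-\lambda\xi_i),
\end{equation}
where $S$ is the skew-symmetric map
\[
S\zeta=\la\zeta,e\ra(\nu-\lambda x)-\la\zeta,\nu-\lambda x\ra e=\la\zeta,e\ra\,(Q',0)-\la\zeta',Q'\ra e .
\]
Let $O(t)$ be the orthogonal matrix with $\partial_tO=SO$ and $O(0)=I$. The solution of \eqref{evxi} is $\xi_i=\alpha_iO\xi_i(0)$, $\eta_i=\beta_iO\xi_i(0)$, where
\[
\partial_t\alpha_i=x_e(\beta_i-\lambda\alpha_i),\qquad\partial_t\beta_i=\nu_e(\beta_i-\lambda\alpha_i),\qquad\alpha_i(0)=1,\quad\beta_i(0)=\kappa_i(0).
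\]
Hence $|\xi_i|=\alpha_i$ and $\kappa_i=\beta_i/\alpha_i$, and \eqref{evk} follows.
\end{proof}

\section{Proofs of Theorem \ref{thm:flow} and Theorem \ref{thm:AF}}\label{sec:5}

In this section $C$ denotes constants that depend only on the initial data.

\subsection{Long-time existence}
Let $[0,T)$ be the largest interval on which the solution of \eqref{ode} exists, $x$ is an immersion, and
\begin{equation}\label{open}
\lambda>0,\qquad v>0,\qquad\nu_e<0,\qquad1+c\kappa_i>0,\qquad w_i>0 .
\end{equation}
These open conditions hold at $t=0$, so $T>0$. By \eqref{evk} we have $\partial_t\kappa_i+w_i\kappa_i=\lambda w_i>0$, so $\kappa_i>0$ for $0<t<T$. Thus $x(\cdot,t)$ is admissible. By Proposition \ref{prop:mixed} it is an embedding into $\B^{n+1}$, and $Z_{n+1}\ge0$.

Let $\kappa_-(t)$ and $\kappa_+(t)$ be the smallest and the largest principal curvature on $\Sigma_t$. Since $\kappa_-H_{k-1}\le H_k\le\kappa_+H_{k-1}$ and $v>0$, we have
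\[
\kappa_-\le\lambda\le\kappa_+ .
\]
The functions $\kappa_\pm$ are locally Lipschitz. At almost every time, their derivatives are given by \eqref{evk} at a point where the extremum is attained. So $\kappa_+$ is non-increasing and $\kappa_-$ is non-decreasing. In particular, $\lambda$ and all $\kappa_i$ lie in the interval $I=[0,\kappa_+(0)]$. By \eqref{cond} there is $a>0$ with $1+c\kappa\ge a$ for all $\kappa\in I$.

Now \eqref{evnu} gives $\partial_t|\nu_e|\ge a-C|\nu_e|$, so $|\nu_e|\ge\delta$ for some $\delta>0$ independent of $t$. With $\gamma=a\delta$ we obtain
\begin{equation}\label{gamma}
\kappa x_e-\nu_e=\kappa v+(1+c\kappa)|\nu_e|\ge\gamma\qquad\text{for all }\kappa\in I .
\end{equation}
Returning to \eqref{evk}, we find
\[
\frac d{dt}(\kappa_+-\kappa_-)\le-\gamma(\kappa_+-\lambda)-\gamma(\lambda-\kappa_-)=-\gamma(\kappa_+-\kappa_-)
\]
for almost every $t$. Therefore
\begin{equation}\label{decay}
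|\kappa_i-\lambda|\le\kappa_+-\kappa_-\le C\exp(-\gamma t).
\end{equation}
By the second equation in \eqref{evk}, the induced metrics are uniformly equivalent, and so $(x,\nu)$ is bounded in $C^1$. Also $v\ge\exp(-Ct)\min_Mv(\cdot,0)$ by \eqref{evv}, and $\lambda,\kappa_i\ge\kappa_-(t_0)>0$ for $t\ge t_0>0$.

If $T$ were finite, these bounds would keep the denominator of $\lambda$ away from zero. The solution would then extend past $T$ as an immersion satisfying \eqref{open}. Hence $T=\infty$.

\subsection{Convergence to a spherical cap}
By \eqref{decay}, the monotone functions $\kappa_\pm$ have a common limit $\lambda_\infty>0$, and $|\lambda-\lambda_\infty|\le C\exp(-\gamma t)$. Put $Q_\infty=Z-\lambda_\infty Y$. By \eqref{evYZ},
\[
\partial_tQ_\infty=-(\lambda_\infty x_e-\nu_e)\big(Q_\infty+(\lambda_\infty-\lambda)Y\big).
\]
Together with \eqref{gamma}, this gives $|Q_\infty|+|Q|\le C(1+t)\exp(-\gamma t)$. By \eqref{evYZ}, \eqref{evxi} and \eqref{decay}, the time derivatives of $x$, $\nu$, $dx$ and $d\nu$ obey a bound of the same form. So $(x,\nu)$ converges exponentially in $C^1$ to a pair $(x_\infty,\nu_\infty)$, where $x_\infty$ is an immersion with unit normal $\nu_\infty$, and
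\[
d\nu_\infty=\lambda_\infty\,dx_\infty,\qquad\nu'_\infty=\lambda_\infty x'_\infty .
\]

Let $r_\infty=1/\lambda_\infty$. Then $x_\infty-r_\infty\nu_\infty=\rho e$ for a constant $\rho$, which is positive by \eqref{gamma}. The boundary condition gives $\rho^2=1+2cr_\infty+r_\infty^2$. So $x_\infty$ is a local diffeomorphism from $M$ to $C_{\theta,r_\infty}(e)$ that maps boundary to boundary. It is therefore a covering map, and hence a diffeomorphism. Since the normals converge in $C^1$, the hypersurfaces converge in $C^2$, and
\[
W_j(\widehat{\Sigma_t})\to f_j(r_\infty),\qquad0\le j\le n .
\]

All the $A_j$ are positive, and $\lambda=A_{k+1}/A_k$. By \eqref{var},
\[
\frac d{dt}W_j=\frac{n+1-j}{n+1}\,A_j\Big(\frac{A_{j+1}}{A_j}-\frac{A_{k+1}}{A_k}\Big).
\]
By \eqref{logconc}, the ratio $A_{j+1}/A_j$ is non-increasing in $j$. So this derivative is zero for $j=k$ and nonnegative for $j<k$. Theorem \ref{thm:flow} is proved.\qed

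\subsection{Proof of Theorem \ref{thm:AF}}
Caps and flat balls give equality by the definition of $f_k$. Assume that $\Sigma$ is not flat. For each $k\ge1$, Theorem \ref{thm:flow} gives a radius $r_k\in(0,\infty)$ with
\[
W_k(\hS)=f_k(r_k),\qquad W_\ell(\hS)\le f_\ell(r_k)\quad\text{for }\ell<k .
\]
As $0<W_0(\hS)\le f_0(r_1)$, we also have $W_0(\hS)=f_0(r_0)$ for some $r_0>0$. Thus
\[
r_0\le r_1\le\dots\le r_n,
\]
which is \eqref{AF}.

Suppose that $r_\ell=r_k$ for some $\ell<k$. Then $r_{k-1}=r_k$. Along the flow that preserves $W_k$, the monotone quantity $W_{k-1}$ has equal initial and limiting values, so it is constant. Hence every $\Sigma_t$ gives equality in \eqref{AF} for the pair $(k-1,k)$.

On the limit cap $u=r_\infty v$ and $v=\rho+(r_\infty+c)\nu_e>0$. So we can fix $t>0$ such that $u,v>0$ on $\Sigma_t$. As $\Sigma_t$ is strictly convex, its small normal perturbations supported in the interior satisfy \eqref{cond}, and hence \eqref{AF}. The first variation of $W_k-f_k\circ f_{k-1}^{-1}(W_{k-1})$ therefore vanishes at $\Sigma_t$. By \eqref{var}, $H_k=\Lambda H_{k-1}$ on $\Sigma_t$ for a constant $\Lambda>0$. Then \eqref{mink} gives
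\[
\int_{\Sigma_t}(\Lambda H_k-H_{k+1})\,u\,dA=0\quad\text{if }k<n,\qquad
\int_{\Sigma_t}(H_{n-1}-\Lambda H_{n-2})\,v\,dA=0\quad\text{if }k=n .
\]
By Newton's inequalities, the integrands are nonnegative and vanish only at umbilic points. So $\Sigma_t$ is totally umbilic. At each $p\in M$, all the $\kappa_i(p,\cdot)$ solve the same ordinary differential equation \eqref{evk}. Since they agree at time $t$, they agree at time $0$. Thus $\Sigma$ is totally umbilic, and so it is a spherical cap.\qed

\section{Obtuse contact angles}\label{sec:6}

In this section $\theta\in(\frac\pi2,\pi)$.

\subsection{Proof of Theorem \ref{thm:obtuse}(i)}
Let $n=2$. The body $\hS$ lies in the half-space $\{\la\cdot,\nu(q)\ra\le-c\}$ for each $q\in\partial\Sigma$, so $W_0(\hS)\le f_0(\infty)$. The case $(\ell,k)=(0,1)$ is then the known isoperimetric inequality for the capillary energy: for every $\theta\in(0,\pi)$, the domains $\widehat{C_{\theta,r}}$ minimize $W_1$ among domains in the ball of the same volume (see \cite[\S1]{WengXia} and \cite{WX19}). It remains to treat $(\ell,k)=(1,2)$, since $(0,2)$ follows by composition.

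\textbf{Step 1: integral identities.} Write $h=\la x,\nu\ra$, $z=-h-c$, $L=|\partial\Sigma|$ and $\hat k=\int_{\partial\Sigma}\hat\kappa$. Let $\chi\le1$ be the Euler characteristic of $\Sigma$. Since $\partial\hS$ is a sphere, the Gauss--Bonnet theorem gives
\[
\hat k=2\pi(2-\chi)-|\hD|,\qquad\int_\Sigma H_2=2\pi\chi-c\hat k-sL .
\]
The tensor $\mathcal T=2H_1I-\W$ is divergence free, and $\mathcal T\W=H_2I$. The divergence theorem for $x^\top$, $\mathcal Tx^\top$ and $h\mathcal Tx^\top$ gives
\begin{gather*}
2\int_\Sigma(1-H_1h)=sL,\qquad 2\int_\Sigma(H_1-H_2h)=s(s\hat k-cL),\\
\int_\Sigma\big(2H_1h-2H_2h^2+H_2|x^\top|^2\big)=-cs(s\hat k-cL).
\end{gather*}
Substitute these into $3W_1=|\Sigma|-c|\hD|$ and $3W_2=\int_\Sigma H_1-\frac{cs}2L+\frac{1+c^2}2|\hD|$. The result is
\begin{equation}\label{n2}
\begin{aligned}
3W_1&=\pi(1-c)^2-\pi(1+c)^2(1-\chi)-\frac12\int_\Sigma H_2\big(|x^\top|^2+s^2-2z^2-4cz\big),\\
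3W_2&=\pi(1-c)^2+\pi(1+c)^2(1-\chi)-\int_\Sigma H_2\,z .
\end{aligned}
\end{equation}
In particular $3f_1(\infty)=3f_2(\infty)=\pi(1-c)^2$.

\textbf{Step 2: transfer to the sphere.} Let $h_K$ be the support function of $K=\hS$. Define $\phi:\Sp^2\to\R$ by $\phi=-h_K-c$ on the closed set $\nu(\Sigma)$, and $\phi=0$ elsewhere.

Suppose $\xi\in\nu(\Sigma)$ and $h_K(\xi)\ne-c$. By Lemma \ref{lem:face}, the face of $K$ with normal $\xi$ lies in the open ball. The same then holds for nearby normals, which therefore belong to $\nu(\Sigma)$. So $\{\phi\neq0\}$ is a union of components of $\{h_K\ne-c\}$, and $\phi$ is Lipschitz.

For almost every $\xi$, the face with normal $\xi$ is a single point $x$, and $\nabla h_K(\xi)=x^\top$. Put
\[
m=\int_{\Sp^2}\phi,\qquad D(\phi)=\int_{\Sp^2}\big(|\nabla\phi|^2-2\phi^2\big),\qquad E(\phi)=D(\phi)+s^2|\{\phi\ne0\}| .
\]
The area formula for the Gauss map and \eqref{n2} give
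\begin{equation}\label{n2b}
3\big(f_2(\infty)-W_2\big)\le m,\qquad3\big(f_1(\infty)-W_1\big)\ge\tfrac12E(\phi)-2cm .
\end{equation}
Both are equalities for $C_{\theta,r}(e)$. The function associated with this cap is
\[
\phi_r=\big(\rho(r)\,t-r-c\big)_+,\qquad t=-\la\xi,e\ra .
\]
By continuity the equalities persist at $r=0$, with $f_j(0)=0$. Finally, for $q\in\partial\Sigma$ we have $\phi\le(-\la q,\xi\ra-c)_+$, and so $m\le\pi(1-c)^2=3f_2(\infty)$.

Now suppose that $W_2(\hS)<f_2(r)$ for some $r\in(0,\infty]$. We must show that $W_1(\hS)<f_1(r)$. By the two bounds on $m$,
\[
m=3\big(f_2(\infty)-f_2(r')\big)=\int_{\Sp^2}\phi_{r'}>0\qquad\text{for some }r'\in[0,r).
\]
It suffices to prove $E(\phi)\ge E(\phi_{r'})$, for then \eqref{n2b} gives $W_1(\hS)\le f_1(r')<f_1(r)$.

\textbf{Step 3: symmetrization.} Let $F(\sigma)=(1-\sigma)/\sigma^2$, which is decreasing and convex on $(0,2]$. We claim that every nonzero Lipschitz function $\phi$ with $|\{\phi\ne0\}|=2\pi\sigma$ and $\int\phi=m$ satisfies
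\begin{equation}\label{claim}
D(\phi)\ge\tfrac2\pi F(\sigma)\,m^2 .
\end{equation}

First let $\phi\ge0$. By the P\'olya--Szeg\H o inequality on $\Sp^2$, we may assume that $\phi$ is supported in $\{t\ge1-\sigma\}$. The function $\psi=\frac m{\pi\sigma^2}(t-1+\sigma)_+$ has integral $m$ and gives equality in \eqref{claim}. Moreover $\Delta\psi+2\psi$ is constant on $\{t>1-\sigma\}$, and $\phi-\psi$ has mean zero. Hence $D(\phi)=D(\psi)+D(\phi-\psi)$. The last term is nonnegative because the first nonzero eigenvalue of $\Sp^2$ is $2$. The case $\phi\le0$ is the same.

If $\phi$ changes sign, let $(\sigma_\pm,m_\pm)$ be the data of its positive and negative parts, so that $\sigma=\sigma_++\sigma_-$ and $m=m_+-m_-$. By the first case, it is enough that the quadratic form
\[
F(\sigma_+)m_+^2+F(\sigma_-)m_-^2-F(\sigma)(m_+-m_-)^2
\]
be nonnegative. Its diagonal entries are positive, and its determinant is
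\[
\big(F(\sigma_+)-F(\sigma)\big)\big(F(\sigma_-)-F(\sigma)\big)-F(\sigma)^2=\frac{2-\sigma}{\sigma^2\sigma_+\sigma_-}\ge0 .
\]
This proves \eqref{claim}.

Thus $E(\phi)\ge g(\sigma):=\frac2\pi F(\sigma)m^2+2\pi s^2\sigma$. Write $\rho=\rho(r')$ and $\sigma'=1-(r'+c)/\rho$. Then $E(\phi_{r'})=g(\sigma')$, $m=\pi\rho\sigma'^2$ and $\rho^2\sigma'(2-\sigma')=s^2$. The last two identities give $g'(\sigma')=0$. Since $g$ is convex, $E(\phi)\ge g(\sigma)\ge g(\sigma')=E(\phi_{r'})$.\qed

\subsection{Proof of Theorem \ref{thm:obtuse}(ii)}
Let $n\ge3$, and put $b=-c>0$, $a_2=1+(n-1)b^2$ and $a_3=3+(n-3)b^2$. Definition \eqref{defW} reads
\begin{equation}\label{W23}
\begin{aligned}
(n+1)W_2&=\int_\Sigma H_1+\frac{bs}n|\partial\Sigma|+\frac{a_2}n|\hD|,\\
(n+1)W_3&=\int_\Sigma H_2+\frac{bs^2}n\int_{\partial\Sigma}\hat H_1+\frac{2s(1+(n-2)b^2)}{n(n-1)}|\partial\Sigma|+\frac{ba_3}n|\hD| .
\end{aligned}
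\end{equation}

On the cylinder, $\la x,\nu\ra=b$ and $\kappa=(1/b,0,\dots,0)$, so it is convex and $\theta$-capillary. Let $\omega_j$ be the volume of the unit $j$-ball and $\Gamma=2\pi\omega_{n-1}s^{n-1}$. Then $H_2=0$ and
\[
\int_\Sigma H_1=\frac\Gamma n,\quad|\partial\Sigma|=\frac{(n-1)b\,\Gamma}s,\quad(n-1)\hat H_1=\frac sb-\frac{(n-2)b}s,\quad|\hD|=|\Sp^n|-\Gamma .
\]
In \eqref{W23} the terms containing $\Gamma$ cancel, leaving
\[
(n+1)W_2(\hS)=\frac{a_2}n|\Sp^n|,\qquad(n+1)W_3(\hS)=\frac{ba_3}n|\Sp^n| .
\]

Put $\delta=\pi-\theta\in(0,\frac\pi2)$, so that $b=\cos\delta$ and $s=\sin\delta$, and let $J=\int_0^\delta\sin^{n-1}\tau\,d\tau$. For the flat ball we have $H_1=H_2=0$, $\hat H_1=-b/s$, $|\partial\Sigma|=n\omega_ns^{n-1}$ and $|\hD|=|\Sp^n|-n\omega_nJ$. Therefore
\begin{align*}
(n+1)\big(W_2(\hS)-f_2(\infty)\big)&=\omega_na_2\Big(J-\frac{bs^n}{a_2}\Big),\\
(n+1)\big(f_3(\infty)-W_3(\hS)\big)&=\omega_nba_3\Big(\frac{(a_3-1)s^n}{(n-1)ba_3}-J\Big).
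\end{align*}
As functions of $\delta$, both brackets on the right vanish at $\delta=0$. Their derivatives are
\[
\frac{2s^{n+1}}{a_2^2}\qquad\text{and}\qquad\frac{6s^{n+1}}{(n-1)b^2a_3^2},
\]
respectively. So both brackets are positive on $(0,\frac\pi2)$.\qed

\subsection{Further question}
Let $n\ge3$ and $\theta>\frac\pi2$. Does \eqref{AF2} hold for every convex $\theta$-capillary hypersurface that is diffeomorphic to a disk? Theorem \ref{thm:AF} answers this only when $\kappa_i<1/|\cos\theta|$. Theorem \ref{thm:obtuse}(ii) shows that a proof without this bound would have to use the topological assumption.

\end{document}
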